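\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\d{{\rm d}}
\def\E{\mathbb{E}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\K{\mathcal{K}}
\def\eps{\varepsilon}

\begin{document}

\title{Well posedness of stochastic dyadic models\\ by a finite maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Luo and Wang on weak existence and uniqueness in law for inviscid dyadic models with energy-preserving noise. It rests on one comparison estimate, obtained by taking a maximum over finitely many modes, and uses no change of measure, weak compactness or Yamada--Watanabe theorem. The argument also yields strong existence and pathwise uniqueness, and removes the assumption on the first noise coefficient. We then give brief proofs of their other three theorems: the convergence rate in the scaling limit, the central limit theorem (now with a rate), and dissipation enhancement.
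\end{abstract}

\tableofcontents

\section{Introduction}

The object of this paper is the stochastic dyadic model
\begin{equation}\label{model}
\d X= B(X)\,\d t+\kappa SX\,\d t+\sqrt{2\nu}\sum_{i,j\ge1}\lambda^i\theta_jA_{i,i+j}X\circ\d W_{i,j}
\end{equation}
of Luo and Wang \cite{LW}. The unknown is a real sequence $X=(X_n)_{n\ge1}$, and the parameters are $\lambda>1$, $\nu>0$, $\kappa\ge0$ and $\theta\in\ell^2$ with $\|\theta\|_{\ell^2}=1$. The drift is given by $S=-{\rm diag}(\lambda^2,\lambda^4,\ldots)$ and $B(X)=B(X,X)$, where
$$B(x,y)_n=\lambda^{n-1}x_{n-1}y_{n-1}-\lambda^nx_ny_{n+1};$$
components with index $0$ are always zero. The only nonzero entries of the matrix $A_{i,j}$ are $-1$ at $(i,j)$ and $1$ at $(j,i)$, and the $W_{i,j}$ are independent standard Brownian motions. The case of main interest is the inviscid one, $\kappa=0$.

We first recall some earlier work. For the deterministic model see \cite{KP,Ches} and the survey \cite{CDF}. Barbato, Flandoli and Morandin \cite{BFM} discovered that the nearest neighbour noise, $\theta=(1,0,0,\ldots)$, restores uniqueness in law to the inviscid model. Their method was extended to trees by Bianchi \cite{Bia}, to other shell models by Barbato and Morandin \cite{BM}, and to \eqref{model} with $\theta_1\neq0$ in \cite{LW}. In this method the nonlinearity is absorbed into the noise by a Girsanov transform. One proves uniqueness for the resulting linear system through its second moments, and existence by weak compactness. One then returns to the nonlinear model by reversing the transform and applying an infinite dimensional Yamada--Watanabe theorem to a system enlarged to include the Girsanov martingale.

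A different approach has been developed for fluid equations with Kraichnan noise. Coghi and Maurelli \cite{CM} obtained pathwise uniqueness from the coercivity of the noise in a negative Sobolev norm; see also \cite{GGM}. Bagnara and Galeati \cite{BG} used the resulting stability estimates to construct strong solutions directly. On the torus, Luo and Tang \cite{LT} proved pathwise uniqueness by studying the energy spectrum of the difference of two solutions, with the help of anomalous regularity and a weighted Poincar\'e inequality.

We take an idea from each approach. Looking at the largest Laplace transform of the second moments is the device used in \cite{Bia}, and again in \cite{LW}, for the linear system. We show that it works directly on the nonlinear system once the maximum is taken relative to the barrier $\lambda^{-n}$. The inequality behind this, Lemma \ref{lem-barrier}, is an elementary discrete counterpart of the coercivity in \cite{CM,GGM}. Since the maximum runs over finitely many modes, no regularity of solutions has to be proved beforehand, and the same estimate makes the Galerkin approximations converge.

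Throughout, $\|\cdot\|$ is the norm of $\ell^2$, the space $H^s$ has norm $\|x\|_{H^s}^2=\sum_n\lambda^{2sn}x_n^2$, and $C_TH^s=C([0,T],H^s)$. Filtrations are assumed complete, and $T>0$ is arbitrary.

\subsection{Well posedness}

It is convenient to label the noise by the pair of modes it connects. For $m<n$ put
\begin{equation}\label{def-w}
w_{n,m}=-w_{m,n}=\sqrt{2\nu}\,\lambda^m\theta_{n-m}W_{m,n-m},\qquad
q_{n,m}=q_{m,n}=2\nu\lambda^{2m}\theta_{n-m}^2,
\end{equation}
and let $w_{n,n}=0$, $q_{n,n}=0$. For fixed $n$, the processes $w_{n,m}$, $m\ge1$, are independent Brownian motions with variances $q_{n,m}t$, and
\begin{equation}\label{def-q}
q_n:=\sum_mq_{n,m}=2\nu\lambda^{2n}\Big(1+\sum_{j<n}\theta_j^2\lambda^{-2j}\Big)<\infty.
\end{equation}
In this notation the It\^o form of \eqref{model} is
\begin{equation}\label{ito}
X_n(t)=X_n(0)+\int_0^t\Big[B(X)_n-\Big(\kappa\lambda^{2n}+\frac{q_n}2\Big)X_n\Big]\d s+\sum_m\int_0^tX_m\,\d w_{n,m}.
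\end{equation}
We use the same notion of solution as \cite{LW}.

\begin{definition}
An $L^\infty$-weak solution on $[0,T]$ with initial value $x\in\ell^2$ consists of a filtered probability space, independent Brownian motions $W_{i,j}$ on it, and an $\ell^2$-valued process $X$ with continuous adapted components, such that $X(0)=x$, \eqref{ito} holds for every $n$, and $\|X(t)\|\le R$ for some constant $R$ and a.e.\ $(\omega,t)$. It is called strong if $X$ is adapted to the completed filtration of the $W_{i,j}$.
\end{definition}

By continuity of the components and Fatou's lemma, the bound $\|X(t)\|\le R$ then holds a.s.\ for all $t$. The main theorem is the following.

\begin{theorem}\label{thm-main}
Let $x\in\ell^2$. On any filtered probability space carrying the $W_{i,j}$, equation \eqref{model} has a strong solution with initial value $x$ such that, a.s., $\|X(t)\|\le\|x\|$ for all $t\ge0$. Pathwise uniqueness and uniqueness in law hold among $L^\infty$-weak solutions on $[0,T]$.
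\end{theorem}

This contains \cite[Theorem 1.4]{LW}, which asserts weak existence and uniqueness in law for $\kappa=0$ and $\theta_1\ne0$. The complete proof consists of Section \ref{sec-two} and Section \ref{sec-wp}. It assumes only basic It\^o calculus and the theory of finite dimensional SDEs with locally Lipschitz coefficients.

\begin{remark}
For the nearest neighbour noise, pathwise uniqueness was left open in \cite{BFM} and is listed as open in \cite[Section 4.3]{CDF}. Theorem \ref{thm-main} settles it for the coefficients $\lambda^n$ and bounded solutions. We do not treat the more general coefficients or the exponentially integrable solutions of \cite{BFM}.
\end{remark}

\subsection{Convergence rate in the scaling limit}

When $\kappa=0$ and $\|\theta\|_{\ell^\infty}$ is small, $X$ is close to the solution of
\begin{equation}\label{det}
\frac{\d\tilde X}{\d t}=B(\tilde X)+\nu S\tilde X,\qquad\tilde X(0)=x.
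\end{equation}
This system, understood componentwise, has exactly one solution in $L^\infty(0,T;\ell^2)$; see Corollary \ref{cor-det}.

\begin{theorem}\label{thm-rate}
Let $\kappa=0$ and $\alpha\in(0,1]$. With a constant $C_\lambda$ depending only on $\lambda$,
$$\E\|X-\tilde X\|_{C_TH^{-\alpha}}^2\le C_\lambda\,e^{48\lambda^2T\|x\|^2/\nu}\,\frac{(\nu T)^{\alpha/2}}{\alpha}\,\frac{\lambda^{-\alpha}}{1-\lambda^{-\alpha}}\,\|\theta\|_{\ell^\infty}^2\|x\|^2.$$
\end{theorem}

The bound in \cite[Theorem 1.5]{LW} consists of a term of this form, with the exponential factor absorbed in the implicit constant, plus a term of order $\|\theta\|_{\ell^\infty}^4$.

\subsection{Gaussian fluctuations}

Fix $\alpha_1\in(0,\frac12)$, and let $X^N$ be the solution of \eqref{model} with $\kappa=0$ and coefficients
$$\theta^N_j=\sqrt{\eps_N}\,j^{-\alpha_1}{\bf 1}_{\{j\le N\}},\qquad\eps_N^{-1}=\sum_{j\le N}j^{-2\alpha_1}.$$
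Define $\hat w_{n,m}$ by \eqref{def-w} with $j^{-\alpha_1}$ in place of $\theta_j$, and consider the linear system
\begin{equation}\label{xi}
\d\xi_n=\big[B(\xi,\tilde X)+B(\tilde X,\xi)+\nu S\xi\big]_n\d t+\sum_m\tilde X_m\,\d\hat w_{n,m},\qquad\xi(0)=0.
\end{equation}

\begin{theorem}\label{thm-clt}
Let $\beta\in(0,1]$. Equation \eqref{xi} has a unique solution with paths in $C_TH^{-\beta}$, and there is a constant $C$ independent of $N$ such that
$$\sup_{t\le T}\E\bigg\|\frac{X^N(t)-\tilde X(t)}{\sqrt{\eps_N}}-\xi(t)\bigg\|_{H^{-\beta}}^2\le C\eps_N^{2\alpha_1}.$$
\end{theorem}

Convergence to zero, without a rate, is \cite[Theorem 1.6]{LW}.

\subsection{Dissipation enhancement}

\begin{theorem}\label{thm-diss}
Given $p\ge1$, $\chi>0$ and $L>0$, there is $\nu_0=\nu_0(p,\chi,L,\lambda)$ with the following property. For all $\nu\ge\nu_0$, $\kappa\ge0$, $\|\theta\|=1$ and $\|x\|\le L$, there is a random variable $C$ with $\E C^p<\infty$ such that, a.s.,
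$$\|X(t)\|\le Ce^{-\chi t}\|x\|\quad\mbox{for all }t\ge0.$$
\end{theorem}

In \cite[Theorem 1.7]{LW} this decay is obtained for $\kappa>0$, with $\nu$ large and $\|\theta\|_{\ell^\infty}$ small. Loss of energy in the inviscid nearest neighbour model was first shown in \cite{BFM2}.

Section \ref{sec-prelim} collects the elementary estimates, and Section \ref{sec-wp} proves the main theorem. Theorems \ref{thm-rate}, \ref{thm-clt} and \ref{thm-diss} are proved in Sections \ref{sec-rate}, \ref{sec-clt} and \ref{sec-diss}. There we keep the mild formulation and the iteration over unit time intervals used in \cite{LW}, which go back to \cite{FGL,GL}, and shorten the estimates. No result of these papers is assumed.

\section{Preliminaries}\label{sec-prelim}

\subsection{Two basic estimates}\label{sec-two}

For a sequence $z$, write $z_n^*=\max(|z_{n-1}|,|z_n|,|z_{n+1}|)$.

\begin{lemma}\label{lem-B}
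We have $|B(x,y)_n|\le2\lambda^nx_n^*y_n^*$. If $\|x\|,\|y\|\le R$, then
$$|B(x)_n-B(y)_n|\le4R\lambda^n(x-y)_n^*.$$
\end{lemma}

\begin{proof}
The first bound is read off the definition of $B$. The second follows from it, since $B(x)-B(y)=B(x-y,x)+B(y,x-y)$.
\end{proof}

\begin{lemma}\label{lem-barrier}
Let $\mu=\nu(1-\lambda^{-1})^2$. For every $n\ge1$,
$$\sum_mq_{n,m}(\lambda^{-m}-\lambda^{-n})\le-2\mu\lambda^n.$$
\end{lemma}

\begin{proof}
The term $m=n+j$ equals $-2\nu\lambda^n\theta_j^2(1-\lambda^{-j})$. The term $m=n-j$, present only if $j<n$, equals $2\nu\lambda^n\theta_j^2\lambda^{-j}(1-\lambda^{-j})\ge0$. Hence the sum is at most
$$-2\nu\lambda^n\sum_{j\ge1}\theta_j^2(1-\lambda^{-j})^2\le-2\mu\lambda^n,$$
because $\|\theta\|=1$.
\end{proof}

\subsection{Tools for the limit theorems}

This part is used only in Sections \ref{sec-rate} and \ref{sec-clt}. Put $\nu_n=\nu\lambda^{2n}$. For measurable paths $X,Y:[0,T]\to\ell^2$ with norms at most $R$, define the linear operator $\K=\K_{X,Y}$ by
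$$(\K Z)_n(t)=\int_0^te^{-\nu_n(t-s)}\big[B(Z,X)+B(Y,Z)\big]_n(s)\,\d s.$$

\begin{lemma}\label{lem-K}
Let $\alpha\in(0,1]$ and $O\in C_TH^{-\alpha}$. The equation $Z=O+\K Z$ has a unique solution in $C_TH^{-\alpha}$. With $\Lambda=48\lambda^2R^2/\nu$, it satisfies
\begin{align}
Z_n(t)^2&\le2O_n(t)^2+\frac{16R^2}\nu\int_0^t(Z_{n-1}^2+Z_n^2+Z_{n+1}^2)\,\d s,\label{K1}\\
\|Z(t)\|_{H^{-\alpha}}^2&\le2\|O(t)\|_{H^{-\alpha}}^2+\Lambda\int_0^t\|Z\|_{H^{-\alpha}}^2\,\d s.\label{K2}
\end{align}
\end{lemma}

\begin{proof}
By Lemma \ref{lem-B} and the Cauchy--Schwarz inequality,
$$\sup_{r\le t}(\K Z)_n(r)^2\le\frac1{2\nu_n}\int_0^t(4R\lambda^nZ_n^*)^2\,\d s\le\frac{8R^2}\nu\int_0^t(Z_{n-1}^2+Z_n^2+Z_{n+1}^2)\,\d s.$$
Summing against $\lambda^{-2\alpha n}$ shows that $\K$ maps $C_TH^{-\alpha}$ to itself and that $\|\K Z(t)\|_{H^{-\alpha}}^2\le\frac\Lambda2\int_0^t\|Z\|_{H^{-\alpha}}^2\,\d s$. These two bounds give \eqref{K1} and \eqref{K2}. Iterating the second gives $\|\K^k\|^2\le(\Lambda T/2)^k/k!$, so $I-\K$ has the inverse $\sum_{k\ge0}\K^k$.
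\end{proof}

Note that a path with continuous components which is bounded in $\ell^2$ belongs to $C_TH^{-\alpha}$ for every $\alpha>0$.

\begin{corollary}\label{cor-det}
Equation \eqref{det} has a unique solution in $L^\infty(0,T;\ell^2)$, and $\|\tilde X(t)\|\le\|x\|$.
\end{corollary}

\begin{proof}
The Galerkin approximations have nonincreasing norm, so each of their components is uniformly Lipschitz in time. The Arzel\`a--Ascoli theorem and a diagonal argument give a solution bounded by $\|x\|$, as in \cite{Ches}. The difference $Z$ of two bounded solutions $X,Y$ satisfies $Z=\K_{X,Y}Z$, and so vanishes.
\end{proof}

The stochastic convolutions will be estimated one mode at a time, by a stopping argument in the manner of Lenglart \cite{Len}.

\begin{lemma}\label{lem-OU}
Let $c>0$, $\sigma\ge0$, and let $M$ be a continuous real martingale with $\d[M]\le2c\sigma^2\d t$. Then $V(t)=\int_0^te^{-c(t-s)}\d M(s)$ satisfies, for every real $p\ge2$,
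$$\E|V(t)|^{2p}\le(2p\sigma^2)^p,\qquad\E\sup_{t\le T}V(t)^2\le4p\sigma^2(2cT)^{1/p}.$$
\end{lemma}

\begin{proof}
Put $h=2p\sigma^2$. Since $\d V=-cV\d t+\d M$, It\^o's formula shows that the drift of $|V|^{2p}$ is at most
$$2cp|V|^{2p-2}(h-V^2)\le2c\,(h^p-|V|^{2p}),$$
where we used the convexity of $y\mapsto y^p$. Thus $e^{2ct}(|V|^{2p}-h^p)$ is a local supermartingale which is bounded below on bounded intervals and starts at $-h^p$. This gives the first estimate.

The same drift bound gives $\E|V(\tau)|^{2p}\le2cTh^p$ for all stopping times $\tau\le T$. Stopping when $V^2$ reaches $r$, we get $\P(\sup_{t\le T}V^2\ge r)\le\min(1,2cTh^pr^{-p})$. The integral of the right side over $r>0$ equals $\frac p{p-1}h(2cT)^{1/p}$, and $\frac p{p-1}\le2$.
\end{proof}

\section{Well posedness of \eqref{model}}\label{sec-wp}

Both uniqueness and existence will come from the next proposition. It controls the difference of two processes which obey the first $N$ equations by their initial values and their higher modes.

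\begin{proposition}\label{prop-comp}
Let $X,Y$ be $\ell^2$-valued processes on $[0,T]$ with continuous adapted components and norms at most $R$. Assume that both satisfy \eqref{ito} for $1\le n\le N$, with the same noise. Put $Z=X-Y$, $\gamma=(12\lambda R)^2/\mu$, and
$$U_n=\E\int_0^Te^{-\gamma t}Z_n(t)^2\,\d t,\qquad a=\max_{n\le N}\E Z_n(0)^2,\qquad b=\sup_{n>N}U_n.$$
Then
\begin{equation}\label{comp}
U_n\le b+\frac{a+24Rb}\mu\,\lambda^{-n}\quad\mbox{for all }n\ge1.
\end{equation}
\end{proposition}

\begin{proof}
Let $n\le N$, and apply It\^o's formula to $e^{-\gamma t}Z_n^2$. The stochastic integral has mean zero, since $\|Z\|\le2R$ and $q_n<\infty$. We discard the terminal value and the viscous term, both of which have a favourable sign, and use Lemma \ref{lem-B} for the nonlinearity:
\begin{equation}\label{moments}
\gamma U_n\le a+\sum_mq_{n,m}(U_m-U_n)+8R\lambda^n(U_{n-1}+U_n+U_{n+1}).
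\end{equation}

Now let $D=\max_{1\le n\le N}\lambda^n(U_n-b)$, attained at $n=k$. If $D\le0$, then \eqref{comp} is clear. Otherwise
$$U_m\le b+D\lambda^{-m}\quad\mbox{for all }m\ge0,\quad\mbox{with equality at }m=k.$$
Therefore $U_m-U_k\le D(\lambda^{-m}-\lambda^{-k})$ for all $m$. Moreover $U_k\ge D\lambda^{-k}$, and each of $U_{k-1},U_k,U_{k+1}$ is at most $b+D\lambda^{1-k}$. Inserting these bounds in \eqref{moments} at $n=k$ and using Lemma \ref{lem-barrier}, we obtain
$$D\big(\gamma\lambda^{-k}+2\mu\lambda^k\big)\le a+24Rb\lambda^k+24\lambda RD.$$
Since $\gamma\lambda^{-k}+\mu\lambda^k\ge2\sqrt{\gamma\mu}=24\lambda R$, this leaves $\mu D\lambda^k\le a+24Rb\lambda^k$. Hence $D\le(a+24Rb)/\mu$, which proves \eqref{comp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
\textbf{Step 1: pathwise uniqueness.}
For two $L^\infty$-weak solutions with the same noise and initial value, Proposition \ref{prop-comp} applies with $a=0$ and every $N$. Since $\sum_nU_n\le4R^2T$, we have $b\to0$ as $N\to\infty$. So all $U_n$ vanish, and the solutions coincide by continuity of their components.

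\medskip
\textbf{Step 2: Galerkin approximations.}
Set $X_n^{(N)}=0$ for $n>N$, and let the first $N$ components solve \eqref{ito} with $X_n^{(N)}(0)=x_n$. (This truncation of the It\^o form is used for the linear system in \cite{Bia}.) We obtain an SDE in $\R^N$ with polynomial coefficients and finitely many Brownian motions, which has a unique strong solution up to explosion. In It\^o's formula for $\|X^{(N)}\|^2$, the nonlinear terms telescope to zero and the martingale terms cancel because $w_{n,m}=-w_{m,n}$. By the symmetry of $q_{n,m}$, what remains is
\begin{equation}\label{energy}
\d\|X^{(N)}\|^2=-\sum_{n\le N}\Big(2\kappa\lambda^{2n}+\sum_{m>N}q_{n,m}\Big)\big(X_n^{(N)}\big)^2\,\d t\le0.
\end{equation}
Thus $X^{(N)}$ is global and has norm at most $R:=\|x\|$.

Apply Proposition \ref{prop-comp} to the pair $(X^{(N)},0)$. Here $a\le R^2$ and $b=0$, so
\begin{equation}\label{top}
\E\int_0^Te^{-\gamma t}\big(X_N^{(N)}\big)^2\,\d t\le\frac{R^2}\mu\lambda^{-N}.
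\end{equation}
Apply it next to $(X^{(N+1)},X^{(N)})$, both of which satisfy the first $N$ equations. Now $a=0$, and $b\le R^2\lambda^{-N-1}/\mu$ by \eqref{top} with $N+1$ in place of $N$. Summing \eqref{comp} over $n\le N+1$ gives
\begin{equation}\label{cauchy}
\E\int_0^T\|X^{(N+1)}-X^{(N)}\|^2\,\d t\le CN\lambda^{-N},
\end{equation}
with $C$ independent of $N$. The square roots of these bounds are summable.

\medskip
\textbf{Step 3: strong existence.}
Let $F_n(X)(t)$ denote the sum of the integrals on the right of \eqref{ito}. For adapted processes $X,Y$ with continuous components and norms at most $R$, Lemma \ref{lem-B} and Doob's inequality give
\begin{equation}\label{lip}
\E\sup_{t\le T}|F_n(X)-F_n(Y)|^2\le C_n\,\E\int_0^T\|X-Y\|^2\,\d t.
\end{equation}
For $N\ge n$ we have $X_n^{(N)}=x_n+F_n(X^{(N)})$, so \eqref{cauchy} and \eqref{lip} imply
$$\sum_N\E\sup_{t\le T}\big|X_n^{(N+1)}-X_n^{(N)}\big|<\infty.$$
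As $T$ is arbitrary, $X_n^{(N)}$ converges a.s., locally uniformly in time, to a continuous process $X_n$ adapted to the noise. By Fatou's lemma, a.s.\ $\|X(t)\|\le\|x\|$ for all $t$. By \eqref{cauchy}, $X^{(N)}\to X$ also in $L^2(\Omega\times[0,T];\ell^2)$. Hence \eqref{lip} yields $X_n=x_n+F_n(X)$, which is \eqref{ito}.

\medskip
\textbf{Step 4: uniqueness in law.}
By Steps 1 and 3, every $L^\infty$-weak solution is the a.s.\ limit in $C([0,T];\R)^\N$ of the approximations $X^{(N)}$ built from its own noise. Each $X^{(N)}$ solves a finite dimensional SDE with locally Lipschitz coefficients, so its law does not depend on the probability space. The same is then true of the limit.
\end{proof}

\section{Quantitative convergence rate}\label{sec-rate}

\begin{proof}[Proof of Theorem \ref{thm-rate}]
Let $R=\|x\|$, $\sigma=\|\theta\|_{\ell^\infty}R$ and $Z=X-\tilde X$. Variation of constants in each component gives
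\begin{equation}\label{mild}
Z=V+P+\K_{X,\tilde X}Z,
\end{equation}
where
$$V_n(t)=\sum_m\int_0^te^{-\nu_n(t-s)}X_m\,\d w_{n,m},\qquad P_n(t)=\Big(\nu_n-\frac{q_n}2\Big)\int_0^te^{-\nu_n(t-s)}X_n\,\d s.$$
By \eqref{def-q},
\begin{equation}\label{P}
\sup_{t\le T}|P_n(t)|\le\frac{\|\theta\|_{\ell^\infty}^2R}{\lambda^2-1}\min(1,\nu_nT)\le\frac\sigma{\lambda^2-1}(\nu_nT)^{\alpha/4}.
\end{equation}
Since $\sum_mq_{n,m}X_m^2\le2\nu_n\sigma^2$, Lemma \ref{lem-OU} applies to $V_n$ with $c=\nu_n$. Taking $p=2/\alpha$, we find
$$\E\sup_{t\le T}(V_n+P_n)^2\le C_\lambda\alpha^{-1}\sigma^2(\nu T)^{\alpha/2}\lambda^{\alpha n}.$$
On the other hand, \eqref{K2} and Gronwall's inequality give
$$\|Z\|_{C_TH^{-\alpha}}^2\le2e^{\Lambda T}\sum_n\lambda^{-2\alpha n}\sup_{t\le T}(V_n+P_n)^2.$$
Taking expectations and summing the geometric series proves the theorem.
\end{proof}

The same decomposition gives a bound which is uniform over the modes.

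\begin{lemma}\label{lem-four}
There is $C=C(\lambda,\nu,T,R)$ such that $\E Z_n(t)^4\le C\|\theta\|_{\ell^\infty}^4$ for all $n\ge1$ and $t\le T$.
\end{lemma}

\begin{proof}
Let $g(t)=\sup_n(\E Z_n(t)^4)^{1/2}\le4R^2$. Take $L^2(\Omega)$ norms in \eqref{K1} with $O=V+P$. The first bound of Lemma \ref{lem-OU} with $p=2$ and the first bound in \eqref{P} give $g(t)\le C_\lambda\sigma^2+\Lambda\int_0^tg\,\d s$. Now apply Gronwall's inequality.
\end{proof}

\section{Central limit theorem}\label{sec-clt}

\begin{proof}[Proof of Theorem \ref{thm-clt}]
We keep the notation of Section \ref{sec-rate}, with $X=X^N$, and write $\eps=\eps_N=\|\theta^N\|_{\ell^\infty}^2$ and $\K=\K_{\tilde X,\tilde X}$. Constants $C$ do not depend on $N$, $n$ or $t\le T$.

\medskip
\textbf{Step 1: the limit equation.}
Equation \eqref{xi} is equivalent to
$$\xi=\hat V+\K\xi,\qquad\hat V_n(t)=\sum_m\int_0^te^{-\nu_n(t-s)}\tilde X_m\,\d\hat w_{n,m}.$$
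Lemma \ref{lem-OU} with $\sigma=R$ and $p=2/\beta$ gives $\E\sum_n\lambda^{-2\beta n}\sup_{t\le T}\hat V_n^2<\infty$, so $\hat V\in C_TH^{-\beta}$ a.s. By Lemma \ref{lem-K} there is a unique solution $\xi=\sum_k\K^k\hat V$. It is adapted, and $\E\|\xi\|_{C_TH^{-\beta}}^2<\infty$.

\medskip
\textbf{Step 2: the error.}
Since $B(Z,X)=B(Z,\tilde X)+B(Z)$, it follows from \eqref{mild} that $\eta=\eps^{-1/2}Z-\xi$ solves $\eta=O+\K\eta$, where
$$O=\eps^{-1/2}(P+Q)+(\eps^{-1/2}V-\hat V),\qquad Q_n(t)=\int_0^te^{-\nu_n(t-s)}B(Z)_n\,\d s.$$
By \eqref{P} we have $P_n^2\le C\eps^2$, and by Lemmas \ref{lem-B} and \ref{lem-four},
$$\E Q_n(t)^2\le\frac2\nu\int_0^t\E(Z_n^*)^4\,\d s\le C\eps^2.$$
The variance of $\hat w_{n,m}(1)$ is at most $2\nu_n|m-n|^{-2\alpha_1}$, so It\^o's isometry gives
$$\E\big(\eps^{-1/2}V_n(t)-\hat V_n(t)\big)^2\le\sup_{s\le T}\sum_{m\ne n}|m-n|^{-2\alpha_1}\,\E\big(X_m(s){\bf 1}_{\{|m-n|\le N\}}-\tilde X_m(s)\big)^2.$$
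Split this sum at $J=1/\eps\in[1,N]$. For $|m-n|\le J$ the expectation is $\E Z_m(s)^2\le C\eps$, so these terms contribute at most $C\eps J^{1-2\alpha_1}=C\eps^{2\alpha_1}$. The others contribute at most $4R^2J^{-2\alpha_1}=4R^2\eps^{2\alpha_1}$.

Since $\eps\le\eps^{2\alpha_1}$, we conclude that $\E O_n(t)^2\le C\eps^{2\alpha_1}$, and hence $\E\|O(t)\|_{H^{-\beta}}^2\le C\eps^{2\alpha_1}$. The theorem follows by taking expectations in \eqref{K2} for $\eta$ and applying Gronwall's inequality.
\end{proof}

\section{Dissipation enhancement}\label{sec-diss}

\begin{proof}[Proof of Theorem \ref{thm-diss}]
We may assume $p\ge2$ and $x\ne0$. For an integer $k\ge0$, apply Proposition \ref{prop-comp} to the pair $(X^{(N)}(k+\cdot),0)$, with the shifted noise, $T=1$ and $R=L$. Here $b=0$ and $a\le\E\|X^{(N)}(k)\|^2$. Summing \eqref{comp} over $n$ and using the monotonicity \eqref{energy}, we get
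$$\E\|X^{(N)}(k+1)\|^2\le e^\gamma\sum_nU_n\le\delta\,\E\|X^{(N)}(k)\|^2,\qquad\delta:=\frac{e^{(12\lambda L)^2/\mu}}{\mu(\lambda-1)}.$$
The number $\delta$ does not depend on $N$, $\theta$ or $\kappa$, and tends to $0$ as $\nu\to\infty$. Choose $\nu_0$ so that $\delta e^{p\chi}\le\frac12$ for $\nu\ge\nu_0$. Using \eqref{energy} again,
$$\E\sup_{t\ge0}e^{p\chi t}\|X^{(N)}(t)\|^p\le\sum_{k\ge0}e^{p\chi(k+1)}\|x\|^{p-2}\,\E\|X^{(N)}(k)\|^2\le2e^{p\chi}\|x\|^p.$$
By the componentwise convergence proved in Section \ref{sec-wp} and Fatou's lemma, the same bound holds for $X$. Thus $C=\sup_{t\ge0}e^{\chi t}\|X(t)\|/\|x\|$ satisfies $\E C^p\le2e^{p\chi}$.
\end{proof}

\end{document}
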